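\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\rmd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stationary measures under volume-preserving noises]
{Stationary measures under volume-preserving noises: a converse to the positivity of entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all zero-noise limits of a smooth dissipative system $\dot x=V(x)$ in $\R^n$, $n\ge3$, under non-degenerate volume-preserving white noises of uniformly small amplitude. They are exactly the invariant measures $\mu$ with $\int\dv V\rmd\mu\le0$. Thus the classical inequality expressing the positivity of entropy production is the only obstruction. No hyperbolicity, ergodicity or finiteness of attractors is assumed. When the set of equilibria has zero $(n-1)$-dimensional measure, we also solve the problem at each positive noise intensity: the closure of the set of stationary measures is described by one explicit inequality, with its sharp constant. As a consequence we characterize the compact invariant sets that such noises can stabilize. The classification fails in the plane.
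\end{abstract}
\maketitle

\section{Introduction}

A dissipative flow usually has many invariant measures, while a non-degenerate noise leaves a single stationary one. Letting the noise vanish is therefore a way of deciding which invariant measures can be observed. The basic question is which measures arise in this way.

Answers are known under structural assumptions on the flow. Freidlin and Wentzell \cite{FW} treat systems with finitely many recurrent classes. On a hyperbolic attractor, a smooth noise of fixed shape selects the SRB measure (see \cite{K,Y}, and \cite{CY} for results beyond uniform hyperbolicity). Huang, Ji, Liu and Yi \cite{HJLY} raised the classification problem for general dissipative flows, and allowed the shape of the noise to vary as it tends to zero. They showed that limit measures are invariant, that a suitable It\^o noise stabilizes any strong local attractor, and that It\^o noises of bounded ellipticity ratio give no mass to a strongly repelling equilibrium. These conditions are either necessary or sufficient, and they leave the set of possible limits undetermined.

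The stabilizing noise of \cite{HJLY} is weak near the target and strong elsewhere, so it would favor the target even without any drift. We study noises with no such preference, namely those which by themselves preserve the volume. For this class we give a condition that is both necessary and sufficient.

Consider
\begin{equation}\label{ode}
\dot x=V(x),\qquad x\in\R^n,
\end{equation}
with $V\in C^\infty(\R^n,\R^n)$ and local flow $\varphi^t$. The following dissipativity condition is assumed throughout.
\begin{itemize}
\item[\bf(H)] There is a smooth function $U\ge0$ with bounded first and second derivatives such that, as $|x|\to\infty$,
\[
U\to\infty,\qquad \Phi:=-V\cdot\nabla U\to\infty,\qquad \dv V=o(\Phi).
\]
\end{itemize}
A \emph{conservative noise} is a finite family $\sigma_1,\dots,\sigma_N$ of smooth divergence-free vector fields, bounded together with their derivatives, whose \emph{diffusion matrix} $A=\sum_k\sigma_k\otimes\sigma_k$ is positive definite everywhere and constant outside a compact set. Non-degenerate additive noises are examples. Let $\cA$ be the set of these matrices, and let $\|A\|$ be the supremum over $x$ of the largest eigenvalue of $A(x)$. The Stratonovich equation
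\[
\mathrm dx=V(x)\rmd t+\sqrt2\sum_k\sigma_k(x)\circ\mathrm dW_k
\]
has the generator
\[
\cL_Af=\dv(A\nabla f)+V\cdot\nabla f .
\]
It has a unique stationary measure $\mu_A$, whose density $u$ solves the Fokker--Planck equation
\begin{equation}\label{fp}
\dv(A\nabla u-Vu)=0 .
\end{equation}
A \emph{null sequence} is a sequence $A_j\in\cA$ with $\|A_j\|\to0$. This is the topology of the bounded null families of \cite{HJLY}. A \emph{limit measure} is a weak$^*$-limit of $\mu_{A_j}$ along a null sequence. The \emph{entropy production} of a probability measure $\mu$ is
\[
e(\mu)=-\int\dv V\rmd\mu .
\]

\medskip
\noindent{\bf Theorem A.} (Classification of limit measures) {\em Let $n\ge3$. A Borel probability measure $\mu$ is a limit measure if and only if it is invariant under $\varphi^t$ and $e(\mu)\ge0$.}
\medskip

The inequality $e\ge0$ is a well-known form of the second law of thermodynamics; see Ruelle \cite{R1,R2}, and Baxendale \cite{B} for stochastic flows. The new statement is the converse. Its closest predecessor is the theorem of Arnold, Crauel and Wihstutz \cite{ACW}: a linear system can be stabilized by a mean-zero parametric noise exactly when its trace is negative. Theorem~A is a nonlinear and global counterpart of that result.

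Only the total entropy production matters in Theorem~A. The ergodic components of $\mu$ may lie in different chain recurrence classes, and some of them may be sources, as long as the others dissipate enough.

Theorem~A follows from a non-asymptotic result. For $\alpha>0$, let $\cS_\alpha$ be the weak$^*$-closure of $\{\mu_A:A\in\cA,\ \|A\|\le\alpha\}$. For $\alpha\ge0$, let $\cK_\alpha$ be the set of Borel probability measures $\mu$ such that $\Phi\in L^1(\mu)$, $e(\mu)\ge0$, and
\begin{equation}\label{speed}
\Big(\int V\cdot\nabla f\rmd\mu\Big)^2\le\alpha\,e(\mu)\int|\nabla f|^2\rmd\mu,\qquad f\in C_0^\infty(\R^n).
\end{equation}

\medskip
\noindent{\bf Theorem B.} {\em Let $n\ge3$ and $\alpha>0$.
\begin{itemize}
\item[\rm a)] {\rm(General bounds)} $\cK_{\alpha(n-2)/(n-1)}\subset\cS_\alpha\subset\cK_\alpha$.
\item[\rm b)] {\rm(Exact description)} If the set of equilibria of \eqref{ode} has zero $(n-1)$-dimensional Hausdorff measure, for instance if it is countable, then $\cS_\alpha=\cK_\alpha$.
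\end{itemize}}
\medskip

Inequalities like \eqref{speed} are known in stochastic thermodynamics as entropic bounds on currents \cite{DS}. Part b) says that, up to weak$^*$-closure, stationary measures obey no other constraint.

Call a compact invariant set \emph{stabilizable} if there is a null sequence such that $\mu_{A_j}(O)\to1$ for every neighborhood $O$ of the set.

\medskip
\noindent{\bf Theorem C.} {\em
\begin{itemize}
\item[\rm a)] {\rm(Stabilizable sets)} For $n\ge3$, a compact invariant set is stabilizable if and only if it carries an invariant measure with $e\ge0$. In particular, an equilibrium $x_0$ is stabilizable if and only if $\tr DV(x_0)\le0$.
\item[\rm b)] {\rm(Smoother noises)} Let $n\ge3$, and let $\mu$ be a weak$^*$-limit of invariant measures with $e>0$, each carried by a non-constant periodic orbit. Then $\mu_{A_j}\to\mu$ for some $A_j\in\cA$ with $\|A_j\|_{C^1}\to0$.
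\item[\rm c)] {\rm(Failure in the plane)} For $n=2$ there is a field $V$ satisfying {\rm(H)}, with a single equilibrium $x_0$, such that $\dv V(x_0)=0$ and $\delta_{x_0}\notin\cS_1$.
\end{itemize}}
\medskip

Periodic measures are dense among the invariant measures of a hyperbolic basic set \cite{S}. So part b) applies to every invariant measure with $e>0$ on such a set. In Theorems~A and~B, by contrast, the noises are small in amplitude only. In all three theorems they are strongly anisotropic and change shape along the sequence. Some such freedom is indispensable, in view of \cite{K,Y}. For families $\varepsilon A$ with $A$ fixed, we prove only the necessary conditions.

The proof of sufficiency has two steps. First, a duality argument approximates each $\mu\in\cK_\alpha$ by time averages over closed curves $\gamma$ with
\begin{equation}\label{neg}
\oint\Big(\dv V(\gamma)+\frac{|\dot\gamma-V(\gamma)|^2}{\alpha}\Big)\rmd t<0 .
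\end{equation}
Second, we build a noise that carries a thin concentration of mass along $\gamma$, even against the drift. Carrying it thickens it at the exponential rate $|\dot\gamma-V|^2/\alpha$, while the flow thins it at the rate $-\dv V$. Under \eqref{neg} the thinning prevails, and the concentration collects all the mass.

Section~2 contains elementary facts about $\cK_\alpha$. Section~3 proves the necessary condition and the approximation by closed curves. The noises are constructed in Section~4, where Theorems~A, B and C~a), b) are proved. Section~5 gives examples and proves Theorem~C~c). The Appendix produces divergence-free fields with a nearly prescribed diffusion matrix.

We write $M(\R^n)$ for the metrizable space of Borel probability measures with the weak$^*$-topology defined by bounded continuous functions. The letter $C$ denotes constants that may change from line to line.

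\section{Preliminary}

This section collects what we need about stationary measures and the sets $\cK_\alpha$. Here and in Section~3, $n\ge2$.

For $A\in\cA$ we have $\cL_AU=-\Phi+O(1)$, so $U$ is an unbounded Lyapunov function. By \cite[Proposition 2.1]{HJLY}, there is then exactly one $\mu_A\in M(\R^n)$ with $\int\cL_Af\rmd\mu_A=0$ for all $f\in C_0^\infty$. Its density is smooth and positive, by elliptic regularity and the Harnack inequality \cite{GT}.

Fix a smooth, concave, non-decreasing function $\chi$ with $\chi(s)=s$ for $s\le1/2$ and $\chi$ constant on $[1,\infty)$. Put
\[
Q_\alpha f=\alpha|\nabla f|^2+2V\cdot\nabla f-\dv V .
\]
By considering multiples of $f$, one sees that a measure $\mu$ with $\Phi\in L^1(\mu)$ lies in $\cK_\alpha$ if and only if $\int Q_\alpha f\rmd\mu\ge0$ for all $f\in C_0^\infty$. Let $\cF=C_0^\infty+\R U$.

\begin{Proposition}\label{K}
Let $\alpha\ge0$.
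\begin{itemize}
\item[\rm a)] $\int Q_\alpha f\rmd\mu\ge0$ for all $\mu\in\cK_\alpha$ and $f\in\cF$.
\item[\rm b)] $\cK_\alpha$ is compact.
\item[\rm c)] $\cK_0=\bigcap_{\alpha>0}\cK_\alpha$ is the set of invariant measures with $e\ge0$.
\end{itemize}
\end{Proposition}

\begin{proof}
a) Replace $U$ by $R\chi(U/R)$, which is constant outside a compact set. Then let $R\to\infty$, using dominated convergence.

b) By (H), $2\Phi+\dv V\ge|\Phi|-C$. Taking $f=U$ in a) gives $\int|\Phi|\rmd\mu\le C(1+\alpha)$ on $\cK_\alpha$. Hence $\cK_\alpha$ is tight and $\dv V$ is uniformly integrable over it. The defining conditions therefore pass to limits.

c) The equality is clear. Choose $R$ such that $\Phi\ge1$ on $\{U\ge R\}$. The compact set $\Omega=\{U\le R\}$ is positively invariant and is entered by every orbit. So an invariant measure is supported in $\Omega$, and differentiating in $t$ gives $\int V\cdot\nabla f\rmd\mu=0$ for $f\in C_0^\infty$.

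Conversely, let $\mu\in\cK_0$. Take $f=\psi(U)$, where $\psi'\ge0$ has compact support in $(R,\infty)$. This shows $\mu(\Omega)=1$. For smooth $f$ and $t\ge0$ we then have
\[
\frac{\mathrm d}{\mathrm dt}\int f\circ\varphi^t\rmd\mu=\int V\cdot\nabla(f\circ\varphi^t)\rmd\mu=0 .\qedhere
\]
\end{proof}

The next lemma is proved in the Appendix.

\begin{Lemma}\label{nash}
Let $A$ be a smooth field of positive definite symmetric matrices, constant outside a compact set. For every $\delta>0$ there is $A'\in\cA$ with $\|A'-A\|_{C^1}<\delta$.
\end{Lemma}

\section{General properties of stationary measures}

We show that stationary measures satisfy \eqref{speed}, and that every measure satisfying \eqref{speed} is approximated by closed curves satisfying \eqref{neg}.

\subsection{Entropy production}
The following is the classical entropy balance. We include a proof because the phase space is not compact.

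\begin{Proposition}\label{nec}
Let $A\in\cA$ with $\|A\|\le\alpha$, and let $u$ be the density of $\mu_A$. Then $\mu_A\in\cK_\alpha$, and
\begin{equation}\label{ent}
e(\mu_A)=\int\frac{A\nabla u\cdot\nabla u}{u}\rmd x>0 .
\end{equation}
Consequently $\cS_\alpha\subset\cK_\alpha$.
\end{Proposition}

\begin{proof}
Testing with $R\chi(U/R)$ gives $\int\chi'(U/R)\,\Phi u\le C$ for $R\ge1$. Hence $\Phi\in L^1(\mu_A)$ by Fatou's lemma.

Let $b$ be smooth on $[0,\infty)$, with $b(0)=0$, $0\le sb'(s)\le1$, and $b'$ compactly supported in $(0,\infty)$. Put
\[
G(s)=\int_0^srb'(r)\rmd r,\qquad P(s)=\int_0^sb(r)\rmd r=sb(s)-G(s).
\]
Let $\omega_R=\omega(U/R)$, where $0\le\omega\le1$ is a compactly supported cutoff equal to $1$ on $[0,1]$. Multiplying \eqref{fp} by $\omega_Rb(u)$ and integrating by parts yields
\[
\int\omega_R\,b'(u)\,A\nabla u\cdot\nabla u=-\int\omega_R\,G(u)\dv V+\int P(u)\,\cL_A\omega_R .
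\]
We have $0\le P(u)\le Cu$ and $|\cL_A\omega_R|\le C(1+|\Phi|)/R$, so the last term vanishes as $R\to\infty$. Now let $sb'(s)$ increase to $1$. Since $0\le G(u)\le u$ and $G(u)\to u$, we obtain the equality in \eqref{ent}. The integral is positive because $u$ is not constant.

Finally, $\int uV\cdot\nabla f=\int A\nabla u\cdot\nabla f$ for $f\in C_0^\infty$. So \eqref{speed} follows from \eqref{ent} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Approximation by loops}
A \emph{loop} is a Lipschitz map $\gamma:\R/T\Z\to\R^n$, with any $T>0$. Write $\langle\cdot\rangle$ for the average over $\R/T\Z$. For $\alpha>0$ define
\[
\int f\rmd m_\gamma=\langle f\circ\gamma\rangle,\qquad
\ell(x,v)=\dv V(x)+\frac{|v-V(x)|^2}{\alpha},\qquad
I_\alpha(\gamma)=\langle\ell(\gamma,\dot\gamma)\rangle .
\]
The next lemma adapts the familiar duality between closed curves and subsolutions of a Hamilton--Jacobi equation \cite{M,CIPP}.

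\begin{Lemma}\label{sub}
Let $\phi$ be bounded and continuous, and suppose that $I_\alpha(\gamma)\ge\int\phi\rmd m_\gamma$ for all loops. Then for every $\delta>0$ there is $f\in\cF$ with $Q_\alpha f\le-\phi+\delta$.
\end{Lemma}

\begin{proof}
Let $2g(x)$ be the infimum of $\int(\ell-\phi)\rmd t$ over Lipschitz paths from $0$ to $x$ of any duration. It is finite, since adding a fixed path from $x$ to $0$ produces a loop. Also, $2g(y)-2g(x)$ is at most the integral along any path from $x$ to $y$. Hence $g$ is locally Lipschitz, and at its points of differentiability
\[
2\nabla g\cdot v\le\ell(x,v)-\phi(x)\quad\text{for all }v .
\]
The choice $v=V+\alpha\nabla g$ gives $Q_\alpha g\le-\phi$ almost everywhere.

By (H), $Q_\alpha U\le-\phi$ and $Q_\alpha(2U)\le-\phi$ outside some ball. Choose $c$ such that $2U-c<g<U+c$ on that ball, and put
\[
\tilde g=\max\{\min\{g,U+c\},\,2U-c\}.
\]
Then $Q_\alpha\tilde g\le-\phi$ almost everywhere. Moreover $\tilde g=2U-c+h$, where $h$ is Lipschitz with compact support. The expression $Q_\alpha(2U+h)$ is convex in $\nabla h$ and has continuous coefficients. By Jensen's inequality, $f=2U+h*\varrho$ has the required property for a mollifier $\varrho$ of small enough support.
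\end{proof}

\begin{Proposition}\label{loops}
For $\alpha>0$, every $\mu\in\cK_\alpha$ lies in the closure $\mathcal C$ of $\{m_\gamma:I_\alpha(\gamma)<0\}$.
\end{Proposition}

\begin{proof}
We first show that some loop has $I_\alpha<0$. Otherwise Lemma~\ref{sub} gives, for every $\delta>0$, a function $f\in\cF$ with $Q_\alpha f\le\delta$. Let $\nu$ be the stationary measure of the additive noise $A=\frac\alpha2\mathrm{Id}$. Since
\[
Q_\alpha f=\tfrac12Q_{\alpha/2}(2f)-\tfrac12\dv V,
\]
Propositions~\ref{K} a) and~\ref{nec} give $\delta\ge e(\nu)/2>0$. This is false for small $\delta$.

Given two loops, run through each many times and join them by two fixed segments. The resulting pairs $(I_\alpha(\gamma),m_\gamma)$ approximate any convex combination of the two original pairs. In particular, $\mathcal C$ is convex.

Suppose that $\mu\in\cK_\alpha\setminus\mathcal C$. By the Hahn--Banach theorem there is a bounded continuous $\phi$ with $\int\phi\rmd\mu>0$ and $\int\phi\rmd m\le0$ for all $m\in\mathcal C$. The set of points $(I_\alpha(\gamma),\int\phi\rmd m_\gamma)\in\R^2$ has convex closure and misses the open quadrant $(-\infty,0)\times(0,\infty)$. So there are $\lambda_1,\lambda_2\ge0$, not both zero, with
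\[
\lambda_1I_\alpha(\gamma)\ge\lambda_2\int\phi\rmd m_\gamma\quad\text{for all loops }\gamma .
\]
By the first paragraph, $\lambda_2>0$. If $\lambda_1=0$, constant loops would give $\phi\le0$; thus $\lambda_1>0$. Lemma~\ref{sub} and Proposition~\ref{K} a) now yield
\[
0\le-\frac{\lambda_2}{\lambda_1}\int\phi\rmd\mu+\delta\quad\text{for every }\delta>0,
\]
a contradiction.
\end{proof}

\section{Stabilization via conservative noises}

In this section $n\ge3$. We first describe a local structure, called a trap, that forces stationary measures to concentrate near a loop. We then construct traps of two shapes.

\subsection{Traps}
Let $\gamma:\R/T\Z\to\R^n$ be a smooth embedded loop, and let $\alpha,\delta>0$.

\begin{Definition}
An \emph{$(\alpha,\delta)$-trap along $\gamma$} consists of:
\begin{itemize}
\item a bounded open set $\cN$ and a smooth map $t:\cN\to\R/T\Z$ with $|x-\gamma(t(x))|<\delta$;
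\item compact sets $\Sigma\subset\Gamma\subset\cN$ such that $\R^n\setminus\Gamma$ is connected and dense, and an open set $O\subset\cN$ that meets $\Gamma$;
\item fields of non-negative symmetric matrices, $A^r$ smooth on $\R^n$ and $A^s$ smooth on $\R^n\setminus\Sigma$, both vanishing outside a compact subset of $\cN$, such that $A_*=A^r+A^s$ has $\|A_*\|<\alpha$;
\item functions $F\in C^\infty(O\setminus\Gamma)$ and $0\le q\in C^\infty(O)$.
\end{itemize}
They must satisfy the following conditions.
\begin{itemize}
\item[(T1)] $F$ tends to $-\infty$ at each point of $\Gamma\cap O$, where we put $F=-\infty$. The sets $\{x\in O:F\le0,\ q\le R\}$ are compact. Either $\Sigma\cap O=\emptyset$ or $q\equiv0$.
\item[(T2)] There are $c,C>0$ such that, on $\{F\le0\}\setminus\Gamma$,
\begin{gather}
\cL_{A_*}F\le-c,\qquad A_*\nabla F\cdot\nabla F\le C,\qquad\cL_{A_*}q\le C,\label{lyap}\\
|D^kF|+|D^kq|\le C\dist(x,\Gamma)^{-k},\qquad k=1,2.\label{der}
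\end{gather}
\item[(T3)] $A^s\nabla t=0$. There is a smooth function $a_0$ on $\R/T\Z$, either positive or identically zero, such that for all smooth $g$,
\[
\cL_{A^r}(g\circ t)=\big((a_0g')'+g'\big)\circ t\quad\text{on }\Gamma .
\]
\end{itemize}
\end{Definition}

Every smooth function of mean zero on $\R/T\Z$ has the form $(a_0g')'+g'$. Indeed, it has a periodic primitive $\psi$, and the equation $a_0g'+g=\psi$ has a periodic solution.

\begin{Proposition}\label{trap}
Given an $(\alpha,\delta)$-trap along $\gamma$, there is $\nu\in\cS_\alpha$ such that $\nu(\Gamma)=1$ and $t_*\nu$ is the uniform measure on $\R/T\Z$. Hence $m_\gamma\in\cS_\alpha$ if such traps exist for all $\delta>0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the noises.} Choose a smooth function $0\le\beta\le1$ whose zero set is $\Gamma$ and which equals $1$ outside a compact set. Then
\[
\beta\le C\dist(\cdot,\Gamma)^2,\qquad|\nabla\beta|\le C\dist(\cdot,\Gamma).
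\]
By \eqref{der}, for all small $\lambda>0$ the matrix $A_0=A_*+\lambda\beta\,\mathrm{Id}$ still satisfies \eqref{lyap}, with new constants $c,C$. Also $\|A_0\|<\alpha$. Fix such a $\lambda$.

Let $0\le\zeta_j\le1$ be smooth, equal to $0$ near $\Sigma$ and to $1$ outside the $1/j$-neighborhood of $\Sigma$. By Lemma~\ref{nash} there are $E_j$ with $\|E_j\|_{C^1}<1/j$ such that
\begin{equation}\label{Aj}
A_j=A^r+\zeta_jA^s+(\lambda\beta+1/j)\,\mathrm{Id}+E_j\in\cA .
\end{equation}
For large $j$, $\|A_j\|\le\alpha$. By Propositions~\ref{nec} and~\ref{K} b), a subsequence of $\mu_{A_j}$ converges to some $\nu\in\cS_\alpha$.

Let $f$ be smooth, constant outside a compact set, and locally constant near $\Sigma$. Then $\cL_{A_j}f\to\cL_{A_0}f$ uniformly, where $\cL_{A_0}f=0$ near $\Sigma$. Hence
\begin{equation}\label{stat}
\int\cL_{A_0}f\rmd\nu=0 .
\end{equation}

\emph{Step 2: $\nu(\Gamma)=1$.} Let $p=c/(2C)$. Let $\vartheta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
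\[
\psi_N(s)=\int_{-\infty}^sp\,\mathrm e^{pr}\vartheta(r+N)\rmd r .
\]
Then $\psi_N(F)$ is smooth on $O$ and vanishes near $\Gamma\cap O$. By \eqref{lyap}, on $\{F\le0\}$,
\[
\cL_{A_0}\psi_N(F)\le-c\,\psi_N'(F)+C\psi_N''(F)\le-\frac c2\,\psi_N'(F)+C'\mathrm e^{-pN},
\]
with $C'$ independent of $N$. The bound $\cL_{A_0}q\le C$ extends to $\Gamma\cap O$ by continuity.

Take $N$ so large that $\psi_N(0)\ge1/2$. For $\varepsilon>0$ let
\[
f=\chi\big(2\psi_N(F)+\varepsilon q\big).
\]
This function equals $\chi(1)$ off the compact set $\{F\le0,\ q\le1/\varepsilon\}$, and we extend it by that constant to $\R^n$. By (T1) it is locally constant near $\Sigma$. Since $\chi$ is concave and $0\le\chi'\le1$, \eqref{stat} gives
\[
c\int_{\{F\le0\}}\chi'\big(2\psi_N(F)+\varepsilon q\big)\,\psi_N'(F)\rmd\nu\le2C'\mathrm e^{-pN}+C\varepsilon .
\]
Let $\varepsilon\to0$ and then $N\to\infty$. We find that $\nu$ vanishes on the non-empty open set $\{\mathrm e^{pF}<1/4\}\setminus\Gamma$.

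On the connected open set $\R^n\setminus\Gamma$, the matrix $A_0$ is smooth and positive definite. By \eqref{stat} and elliptic regularity, $\nu$ has a smooth non-negative density there, which solves \eqref{fp} with $A=A_0$. By the Harnack inequality this density vanishes identically.

\emph{Step 3: the distribution along $\gamma$.} Let $f\in C_0^\infty(\cN)$ equal $g\circ t$ near $\Gamma$. Near $\Gamma$ we have $A^s\nabla f=0$, so $\dv(\zeta_jA^s\nabla f)$ vanishes there and is independent of $j$ for large $j$. Thus $\cL_{A_j}f$ converges uniformly. Since $\beta$ and $\nabla\beta$ vanish on $\Gamma$, the limit equals $((a_0g')'+g')\circ t$ on $\Gamma$. Therefore $t_*\nu$ annihilates all smooth functions of mean zero, and it is uniform.

The last assertion follows because $|x-\gamma(t(x))|<\delta$ on $\Gamma$ and $\cS_\alpha$ is closed.
\end{proof}

In the constructions below, matrix fields are treated as contravariant tensors. If the volume has density $J$ in some coordinates and $A$ has components $J^{-1}\tilde A^{ij}$, then
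\[
\dv(A\nabla f)=J^{-1}\partial_i(\tilde A^{ij}\partial_jf).
\]
We also use the fact that an orientable vector bundle over a circle is trivial.

\subsection{Round tubes}
The first trap works for every $V$. As in \cite{ACW}, diffusion along small spheres replaces the linear part of the drift by its trace. Here it must also neutralize the component of $V$ transverse to $\gamma$.

\begin{Proposition}\label{tube}
If $\gamma$ is a smooth embedded loop with $I_{\alpha(n-2)/(n-1)}(\gamma)<0$, then $(\alpha,\delta)$-traps along $\gamma$ exist for all $\delta>0$.
\end{Proposition}

\begin{proof}
Let $d=n-1\ge2$, and choose $\alpha_1<\alpha$ with $I_{\alpha_1(d-1)/d}(\gamma)<0$. Let the columns of $N(t)$ be a smooth periodic orthonormal frame of $\dot\gamma(t)^\perp$, and put $\rho=|\dot\gamma|^{-1/d}$. Near $\gamma$ we use the coordinates
\[
(t,y)\mapsto\gamma(t)+\rho(t)N(t)y,\qquad y=r\theta\in\R^d,\quad|\theta|=1 .
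\]
The volume density $J$ equals $1$ at $y=0$. Write the components of $Z=JV$ as
\[
Z^t=b(t)+O(r),\qquad Z^y=z(t)+B(t)y+O(r^2).
\]
Then
\begin{equation}\label{comp}
\dv V(\gamma)=b'+\tr B,\qquad|\dot\gamma-V(\gamma)|^2=(1-b)^2|\dot\gamma|^2+\rho^2|z|^2 .
\end{equation}
Let $\Pi=\mathrm{Id}-\theta\otimes\theta$, acting on the $y$ variables. Put
\[
\kappa=\frac{\alpha_1}{\rho^2},\qquad a=\frac{\alpha_1}{|\dot\gamma|^2},\qquad k=\frac{1-b}{d\,a},\qquad X=\partial_t+k\,y\cdot\partial_y,
\]
and define
\[
A^s=J^{-1}\kappa\,\Pi,\qquad A^r=J^{-1}a\,X\otimes X .
\]
At $y=0$ the coordinate vectors are orthogonal, of lengths $|\dot\gamma|$ and $\rho$. So $A_*\le(\alpha_1+O(r))\,\mathrm{Id}$. With $\Delta_\theta$ the Laplacian of the unit sphere of $\R^d$,
\[
J\cL_{A_*}f=Z\cdot\nabla f+\kappa r^{-2}\Delta_\theta f+aX^2f+(a'+1-b)Xf .
\]
For $f=g(t)$ the right side is $(ag')'+g'+O(r)$. This gives (T3) with $a_0=a$.

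Let $B_0=B-\frac{\tr B}d\mathrm{Id}$, and set
\[
f_1=\frac{z\cdot y}{(d-1)\kappa},\qquad f_2=\frac{y\cdot B_0y}{2d\kappa}.
\]
These are harmonic polynomials in $y$, so $\Delta_\theta f_1=-(d-1)f_1$ and $\Delta_\theta f_2=-2d\,f_2$. Since $X\log r=k$, we obtain
\begin{align*}
J\cL_{A_*}\log r&=\frac{z\cdot\theta}r+\theta\cdot B\theta+(ak)'+\frac{(1-b)^2}{d\,a}+O(r),\\
J\cL_{A_*}f_1&=-\frac{z\cdot\theta}r+\frac{|z|^2}{(d-1)\kappa}+O(r),\\
J\cL_{A_*}f_2&=-\theta\cdot B\theta+\frac{\tr B}d+O(r).
\end{align*}
The sum of the three lines is $P(t)+O(r)$, for a smooth function $P$ of $t$ alone. By \eqref{comp},
\[
d\,\langle P\rangle=\Big\langle\dv V(\gamma)+\frac{(1-b)^2|\dot\gamma|^2}{\alpha_1}+\frac d{d-1}\,\frac{\rho^2|z|^2}{\alpha_1}\Big\rangle\le I_{\alpha_1(d-1)/d}(\gamma)<0 .
\]
Choose $g$ with $(ag')'+g'=\langle P\rangle-P$. For a constant $K$, let
\[
F=\log r+f_1+f_2+g(t)+K .
\]
Then $\cL_{A_*}F=\langle P\rangle+O(r)$. Both $\Pi\nabla_yF$ and $XF$ are bounded, and hence so is $A_*\nabla F\cdot\nabla F$.

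For small $r_0$ take
\[
\cN=\{r<3r_0\},\qquad O=\{r<r_0\},\qquad\Sigma=\Gamma=\{r=0\},\qquad q=0 .
\]
Multiply $A^r$ and $A^s$ by a cutoff equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. Finally choose $K$ so that $F>0$ for $r_0/2\le r<r_0$. All the requirements of a trap are met.
\end{proof}

\subsection{Ribbons}
The round tube loses the factor $(n-1)/(n-2)$. To recover it, we concentrate the mass on a narrow ribbon made of orbit segments, and diffuse along the ribbon in the single direction $V-\dot\gamma$.

\begin{Proposition}\label{ribbon}
Let $\gamma$ be a smooth embedded loop with $I_\alpha(\gamma)<0$. Suppose that $\dot\gamma$ and $V(\gamma)$ are everywhere linearly independent. Then $(\alpha,\delta)$-traps along $\gamma$ exist for all $\delta>0$.
\end{Proposition}

\begin{proof}
Let $m=n-2\ge1$, and choose $\alpha_1<\alpha$ with $I_{\alpha_1}(\gamma)<0$.

\emph{Coordinates.} Let the columns of $N(t)$ be a smooth periodic frame of the orthogonal complement of $\dot\gamma$ and $V(\gamma)$. For small $(\tau,y)\in\R\times\R^m$, the map
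\[
(t,\tau,y)\mapsto\varphi^\tau\big(\gamma(t-\tau)+N(t-\tau)y\big)
\]
gives coordinates near $\gamma$. In them $V=\partial_t+\partial_\tau$, and $\partial_\tau=V(\gamma)-\dot\gamma$ along $\gamma$. The volume density $J$ satisfies $(\partial_t+\partial_\tau)\log J=\dv V$.

Replace $y$ by $J(t,\tau,0)^{1/m}y$, which makes the density $1+O(|y|)$. Then replace $y_1$ by the integral of the new density in $y_1$, starting from $y_1=0$. The density is now identically $1$, nothing has changed on $\{y=0\}$, and
\[
V=\partial_t+\partial_\tau+\Big(\frac{D(t,\tau)}m\,y+O(|y|^2)\Big)\cdot\partial_y,\qquad D=\dv V\big|_{y=0}.
\]

\emph{The operator.} Let $\tau_0>0$ be small. For $|\tau|<\tau_0$ put
\[
h=\tau_0^2-\tau^2,\qquad\eta=-\frac{4m\tau}h,\qquad a(t)=\frac{\alpha_1}{|\dot\gamma-V(\gamma)|^2},\qquad X=\partial_\tau+\frac{\eta-1/a}m\,y\cdot\partial_y .
\]
Since $Xa=0$ and $\dv X=\eta-1/a$, the generator $\cL$ associated with $aX\otimes X$ is
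\[
\cL f=V\cdot\nabla f+aX^2f+(a\eta-1)Xf .
\]
Choose a periodic $g$ with $D(t,0)+1/a+g'=I_{\alpha_1}(\gamma)$. For a constant $K$, define
\[
F=m\log|y|-2m\log h+\frac{2\tau}a+g(t)+K,\qquad q=\log\frac{\tau_0^2}h .
\]
As $\partial_\tau(2m\log h)=\eta$, we have $XF=1/a$ and $X^2F=0$. Therefore
\begin{align*}
\cL F&=\Big(D-\eta+\frac2a+g'\Big)+\frac{a\eta-1}a+O(|\tau|+|y|)\\
&=I_{\alpha_1}(\gamma)+O(|\tau|+|y|),
\end{align*}
with implied constants independent of $\tau_0$ and $K$. Moreover $a(XF)^2=1/a$ is bounded. Also
\[
\cL q=a(q''+\eta q')=a\Big(\frac2h-\frac{(8m-4)\tau^2}{h^2}\Big)
\]
is bounded above on $|\tau|<\tau_0$, because $8m-4>0$.

\emph{The trap.} Put
\begin{gather*}
\cN=\{|\tau|,|y|<2\tau_0\},\qquad O=\{|\tau|,|y|<\tau_0\},\\
\Gamma=\{y=0,\ |\tau|\le\tau_0\},\qquad\Sigma=\{y=0,\ |\tau|=\tau_0\}.
\end{gather*}
The set $\cN\setminus\Gamma$ is connected, and hence so is $\R^n\setminus\Gamma$. Fix $\tau_0$ so small that $|x-\gamma(t)|<\delta$ on $\cN$, $\sup_\cN a|\partial_\tau|^2<\alpha$, and $\cL F\le I_{\alpha_1}(\gamma)/2$ on $O\setminus\Gamma$.

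On $\{F\le2\}\subset O$ we have
\begin{equation}\label{pinch}
|y|\le C\mathrm e^{-K/m}h^2 .
\end{equation}
So the $y$-component of $X$ tends to zero uniformly on this set as $K\to\infty$. Fix $K$ so large that $\sup a|X|^2<\alpha$ and $|y|\le\tau_0/2$ on $\{F\le2\}$. By \eqref{pinch}, the closure of $\{F\le2\}$ meets $\partial O$ only in $\Sigma$.

Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[-\infty,1]$ and to $0$ on $[2,\infty)$. Put $A^r=0$, and put $A^s=\zeta(F)\,aX\otimes X$ on $O$ and $A^s=0$ elsewhere. Then $A^s$ is smooth off $\Sigma$, and $\|A^s\|<\alpha$.

Condition (T1) holds because $q\to\infty$ as $|\tau|\to\tau_0$ and $\Sigma\cap O=\emptyset$. The bounds \eqref{lyap} were checked above. The bounds \eqref{der} follow from $\dist(x,\Gamma)\le C|y|\le C'h$ on $\{F\le0\}$. Finally $Xt=0$ and $V\cdot\nabla t=1$, so (T3) holds with $a_0=0$.
\end{proof}

\subsection{Proofs of the main results}

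\begin{proof}[Proof of Theorem B]
The inclusion $\cS_\alpha\subset\cK_\alpha$ is Proposition~\ref{nec}.

For a fixed period, $I_\alpha(\gamma)$ and $m_\gamma$ depend continuously on $\gamma$ in the $W^{1,2}$ norm. Smooth embedded loops are dense in this norm, since $n\ge3$. So a) follows from Propositions~\ref{loops}, \ref{tube} and~\ref{trap}.

For b), let $E$ be the closed set of equilibria and $\gamma$ a smooth loop. The set $\{x-\gamma(t):x\in E,\ t\in[0,T]\}$ is a Lipschitz image of $E\times[0,T]$, so it has Lebesgue measure zero. Thus arbitrarily small translates of $\gamma$ avoid $E$. The set
\[
\{(x,v):x\notin E,\ v\in\R V(x)\}
\]
is a submanifold of $\R^n\times\R^n$ of codimension $n-1\ge2$. By the jet transversality theorem \cite{H}, a further arbitrarily small perturbation makes $\gamma$ an embedding such that $(\gamma,\dot\gamma)$ avoids this set. So b) follows from Propositions~\ref{loops}, \ref{ribbon} and~\ref{trap}.
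\end{proof}

\begin{proof}[Proof of Theorem A]
Since $M(\R^n)$ is metrizable, the set of limit measures is $\bigcap_{\alpha>0}\cS_\alpha$. By Theorem~B~a) this equals $\bigcap_{\alpha>0}\cK_\alpha$. Now apply Proposition~\ref{K} c).
\end{proof}

\begin{proof}[Proof of Theorem C a), b)]
a) Along any null sequence, the measures $\mu_{A_j}$ eventually lie in the compact set $\cK_1$. So a compact invariant set is stabilizable exactly when it carries a limit measure. Apply Theorem~A.

b) By a diagonal argument, it suffices to treat $\mu=m_\gamma$, where $\gamma$ is a periodic orbit taken with its minimal period and $\langle\dv V(\gamma)\rangle<0$. In the coordinates of Proposition~\ref{tube} we now have $b=1$, $z=0$ and $\tr B=\dv V(\gamma)$. For a large constant $\Lambda$ take
\[
A^s=0,\qquad A^r=\Lambda J^{-1}r^2\Pi,\qquad F=\log r+\frac{\theta\cdot B_0\theta}{2d\Lambda}+g(t)+K,
\]
where $g'=(\langle\tr B\rangle-\tr B)/d$. The field $A^r$ is smooth, and $J\cL_{A^r}=Z\cdot\nabla+\Lambda\Delta_\theta$. Since $Z^y=O(r)$,
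\[
J\cL_{A^r}F=\frac{\langle\tr B\rangle}d+O(1/\Lambda)+O(r),
\]
and $A^r\nabla F\cdot\nabla F$ is bounded.

Fix $\Lambda$ large. Cut off at radius $r_0$ and choose $K$ as in Proposition~\ref{tube}. This gives a trap with $\Sigma=\emptyset$, $q=0$, $a_0=0$ and $\|A^r\|_{C^1}=O(r_0)$. The matrices \eqref{Aj} satisfy
\[
\|A_j\|_{C^1}\le Cr_0+C\lambda\|\beta\|_{C^1}+C/j .
\]
To conclude, choose $r_0$ small, then $\lambda$ small, and then $j$ large along the subsequence in the proof of Proposition~\ref{trap}.
\end{proof}

\section{Examples}

\subsection{The Lorenz equations}
Let
\[
V=\big(\sigma(x_2-x_1),\ rx_1-x_2-x_1x_3,\ x_1x_2-bx_3\big),\qquad\sigma,r,b>0 .
\]
Condition (H) holds with $U=(1+x_1^2+x_2^2+(x_3-\sigma-r)^2)^{1/2}$, and $\dv V=-(\sigma+1+b)$. By Theorem~A, every invariant measure is a limit measure, for all parameter values. There are at most three equilibria, so Theorem~B~b) applies too. For example, an arbitrary point $x$ satisfies
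\[
\delta_x\in\cS_\alpha\quad\Longleftrightarrow\quad|V(x)|^2\le\alpha(\sigma+1+b).
\]

\subsection{Mass on a repelling equilibrium}
Let $V(x)=(1-|x|^2)x$ with $n\ge3$, and $U=(1+|x|^2)^{1/2}$. The invariant measures are those carried by the origin and the unit sphere. There $\dv V$ equals $n$ and $-2$, respectively. Such a measure $\mu$ is therefore a limit measure if and only if
\[
\mu(\{0\})\le\frac2{n+2}.
\]
Thus a conservative noise can keep a definite amount of mass on a source. For It\^o noises of bounded ellipticity ratio this mass is zero \cite[Theorem C c)]{HJLY}.

\subsection{A planar obstruction}
Let $n=2$ and $V(x)=(-x_2,x_1)-k(|x|)x$. Here $k\ge0$ is smooth, vanishes on $[0,4]$, and equals $1$ near infinity. Condition (H) holds with $U=(1+|x|^2)^{1/2}$. The origin is the only equilibrium, and $\dv V(0)=0$. Theorem~C~c) follows from the next result.

\begin{Proposition}
For this $V$, the densities of the measures $\mu_A$ with $A\in\cA$ and $\|A\|\le1$ are uniformly bounded on the unit disc.
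\end{Proposition}

\begin{proof}
All constants below are independent of $A$. Since $\dv V$ is bounded, $e(\mu_A)\le C$. By \eqref{fp},
\[
Vu-A\nabla u=\nabla^\perp\psi
\]
for a smooth function $\psi$, where $\nabla^\perp=(-\partial_2,\partial_1)$. By \eqref{ent},
\[
\int_{|x|\le4}|\nabla\psi|\le4+e(\mu_A)^{1/2}\le C .
\]
So there are circles about the origin of radii $r_1\in(1,2)$ and $r_2\in(3,4)$, and a radial segment joining them, along each of which $\int|\nabla\psi|\le C$. The oscillation of $\psi$ on the union of the two circles is then at most $C$.

Let $M=\max_{|x|\le1}u$, and suppose that $M>2$. By the coarea formula,
\[
e(\mu_A)=\int_0^\infty\Theta(s)\,\frac{\mathrm ds}s,\qquad\Theta(s)=\int_{\{u=s\}}\frac{A\nabla u\cdot\nabla u}{|\nabla u|}.
\]
By Sard's theorem we can choose $s\in(M/2,M)$ with $\Theta(s)\le C$ that is a regular value of $u$ and of its restrictions to the two circles.

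In the unit disc, $u$ takes values above $s$. It also takes values below $s$ there, because $\int u=1$. On $\{|x|\le4\}$ we have $\dv V=0$, so \eqref{fp} obeys the maximum and minimum principles. Hence each of the sets $\{u>s\}$ and $\{u<s\}$ contains a path crossing the annulus $r_1\le|x|\le r_2$.

We claim that some arc of $\{u=s\}$ also crosses the annulus. Otherwise the level set in the annulus consists of finitely many closed curves and arcs with both ends on one circle. The closed curves are contractible, since they miss a crossing path. Each of these curves and arcs therefore cuts off a disc that the two crossing paths avoid. The complement of these discs in the annulus is connected. On it $u-s$ takes both signs and has no zero, which is impossible.

On the annulus, $V=\nabla^\perp H$ with $H=|x|^2/2$. Along the crossing arc we thus have $\nabla^\perp(\psi-sH)=-A\nabla u$. So the derivative of $\psi-sH$ with respect to arc length has absolute value $A\nabla u\cdot\nabla u/|\nabla u|$. It follows that
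\[
\frac s2\,(r_2^2-r_1^2)\le C+\Theta(s)\le C,
\]
and hence $M\le C$.
\end{proof}

\section{Appendix}

We prove Lemma~\ref{nash}. The decomposition into rank-one pieces and the use of fast oscillations are borrowed from Nash \cite{N}.

Every positive definite matrix lies in the interior of a simplex of symmetric matrices whose vertices are positive definite. Each vertex is a positive combination of matrices $v\otimes v$ with $|v|=1$, and the barycentric coordinates are smooth and positive inside the simplex. The range of $A$ is compact, so it is covered by the interiors of finitely many such simplices. Take a smooth partition of unity of the form $\sum\phi_l^2=1$ on the range, subordinate to this cover, and compose it with $A$. We obtain a finite sum
\[
A=\sum_ia_i^2\,v_i\otimes v_i .
\]
Here the $v_i$ are constant unit vectors, and the $a_i$ are smooth and constant outside a compact set.

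Consider one term $a^2\,v\otimes v$. Choose a unit vector $\xi\perp v$, and put $w=(\partial_\xi a)v-(\partial_va)\xi$. This field has compact support. For $\lambda>0$ the fields
\begin{align*}
\sigma&=\lambda^{-1}(v\,\partial_\xi-\xi\,\partial_v)\big(a\sin(\lambda\xi\cdot x)\big)=a\cos(\lambda\xi\cdot x)\,v+\lambda^{-1}\sin(\lambda\xi\cdot x)\,w,\\
\tilde\sigma&=\lambda^{-1}(v\,\partial_\xi-\xi\,\partial_v)\big(a\cos(\lambda\xi\cdot x)\big)=-a\sin(\lambda\xi\cdot x)\,v+\lambda^{-1}\cos(\lambda\xi\cdot x)\,w
\end{align*}
are divergence-free and bounded together with their derivatives. They satisfy
\[
\sigma\otimes\sigma+\tilde\sigma\otimes\tilde\sigma=a^2\,v\otimes v+\lambda^{-2}\,w\otimes w .
\]
Hence $A'=A+\lambda^{-2}\sum_iw_i\otimes w_i$ belongs to $\cA$, and $\|A'-A\|_{C^1}<\delta$ for large $\lambda$. \qed

\begin{thebibliography}{99}

\bibitem{ACW} L. Arnold, H. Crauel and V. Wihstutz, Stabilization of linear systems by noise, \emph{SIAM J. Control Optim.} 21 (1983), 451--461.

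\bibitem{B} P. Baxendale, Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms, \emph{Probab. Theory Related Fields} 81 (1989), 521--554.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values, \emph{Geom. Funct. Anal.} 8 (1998), 788--809.

\bibitem{CY} W. Cowieson and L.-S. Young, SRB measures as zero-noise limits, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 1115--1138.

\bibitem{DS} A. Dechant and S.-i. Sasa, Entropic bounds on currents in Langevin systems, \emph{Phys. Rev. E} 97 (2018), 062101; arXiv:1803.09447.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{H} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

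\bibitem{HJLY} W. Huang, M. Ji, Z. Liu and Y. Yi, Concentration and limit behaviors of stationary measures, arXiv preprint, July 2016.

\bibitem{K} Yu. Kifer, On small random perturbations of some smooth dynamical systems, \emph{Math. USSR Izv.} 8 (1974), 1083--1107.

\bibitem{M} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, \emph{Nonlinearity} 9 (1996), 273--310.

\bibitem{N} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{R1} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, \emph{J. Stat. Phys.} 85 (1996), 1--23.

\bibitem{R2} D. Ruelle, Positivity of entropy production in the presence of a random thermostat, \emph{J. Stat. Phys.} 86 (1997), 935--951.

\bibitem{S} K. Sigmund, On the space of invariant measures for hyperbolic flows, \emph{Amer. J. Math.} 94 (1972), 31--37.

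\bibitem{Y} L.-S. Young, Stochastic stability of hyperbolic attractors, \emph{Ergodic Theory Dynam. Systems} 6 (1986), 311--319.

\end{thebibliography}

\end{document}
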